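# Confined quark systems at finite temperatures: exact large-$N_C$ bounds and the scale $N_C^{1/6}\sqrt\sigma$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact free energy of the lattice Generalised Nambu–Jona-Lasinio model with linear confinement is bounded from above and below, with the infinite-volume limit taken at finite $N_C$. As $N_C\to\infty$, the chiral condensate at any fixed temperature is given by the zero-temperature mass-gap equation, so chiral symmetry stays broken. The pressure of a quark gas appears only at $T\sim N_C^{1/6}\sqrt\sigma$, and this exponent is sharp.

## 1. Introduction

Confinement and spontaneous chiral symmetry breaking are hard to treat analytically in QCD, and much of our understanding of their interplay comes from models. The Generalised Nambu–Jona-Lasinio (GNJL) model [1–3] contains both. Its quarks interact through an instantaneous rising potential between colour charges. Its vacuum is described by a chiral angle, which solves a mass-gap equation.

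The thermodynamics of the model is unsettled. A single quark has infinite energy, so temperature drops out of the mean-field equations, as Davis and Matheson noticed [4]. Later authors restricted the thermal trace to colour singlets [5], substituted an infrared-finite quark energy [6], summed ring diagrams [7], or compactified a spatial direction [8]. Their conclusions differ. Nefediev and Ribeiro [9] assigned an entropy to the condensed pairs. Their thermal mass-gap equation gives a condensate which falls linearly at small $T$ and vanishes only as $T\to\infty$. More recently, Glozman, Nefediev and Wagenbrunn [10] found restoration at $T_{\rm ch}\approx0.084\sqrt\sigma$, where $\sigma$ is the string tension. A pressure of order $N_C$ has been argued for above this point [11]. In contrast, large-$N_C$ counting gives a constant condensate as long as the system is a dilute gas of mesons [12], a picture developed for two-dimensional QCD in Ref. [13]. Each of these treatments assumes a prescription, a truncation, or the nature of the phase.

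Here we estimate ${\rm Tr}\,e^{-H/T}$ itself, for the linear potential on a lattice of spacing $a$. With $N\equiv N_C$, we prove the following.

1. At any fixed $T$, the free energy and condensate per colour tend to their *zero-temperature* BCS values as $N\to\infty$. The condensate survives the subsequent chiral limit, uniformly in small $a$.
2. At fixed $a$ this remains true for $T\ll N^{1/4}/\ln N$, while for $T\gg N^{1/3}$ the condensate per colour disappears.
3. At fixed $aT$, the ratio of the pressure to that of free quarks tends to $0$ for $T\ll T_*$ and to $1$ for $T\gg T_*$, where $T_*=N^{1/6}\sqrt\sigma$.

The main lower bound comes from averaging over partitions of space, an idea taken from the theory of Coulomb systems [14]. In each cell we complete a square around the BCS solution. Related positivity arguments are known for mean-field functionals [15]; we apply one to the many-body operator. The high-temperature bound uses a doubling of the colour state in the spirit of thermofield dynamics [16].

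## 2. The model at $T=0$

We set $a=1$. There are $N\ge2$ colours and $\nu=4N_f$ Dirac and flavour components. The Hamiltonian is

$$
H=\psi^\dagger h\psi+\frac1{2C_F}\sum_{x,y}K_\mu(x-y)\,\rho(x)\cdot\rho(y),\qquad K_\mu(x)=\frac\sigma\mu e^{-\mu|x|}.\tag1
$$

Here $h(p)=\sum_j\alpha_j\sin p_j+\beta m$ and $\rho=\psi^\dagger t\psi$. The dot sums over the generators $t$ of $SU(N)$, and $C_F=(N^2-1)/2N$. This discretisation has the usual doublers, but chiral symmetry is exact at $m=0$. The infrared regulator $\mu$ is that of Ref. [10]: a singlet pair has energy $K_\mu(0)-K_\mu(x)\to\sigma|x|$.

The continuum Fourier transform of $K_\mu$ is

$$
W_\mu(k)=8\pi\sigma/(k^2+\mu^2)^2,\tag2
$$

and its lattice transform is the sum of the reciprocal-lattice translates of (2). Any kernel with a non-negative transform gives a non-negative interaction operator.

Let $\int$ denote $\int d^3p/(2\pi)^3$ over the Brillouin zone, with scalar product $\langle\cdot,\cdot\rangle$. Put $\mathbf h=(\sin p_1,\sin p_2,\sin p_3,m)$. A BCS state is specified by a unit four-vector $\mathbf n_p=(\mathbf v_p,\sin\varphi_p)$, where $\varphi_p$ is the chiral angle. Each colour has the density matrix $\gamma=(1-\hat n)/2$, with $\hat n=\boldsymbol\alpha\cdot\mathbf v+\beta\sin\varphi$. In any Gaussian state that treats the colours alike, Wick's theorem gives

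$$
\langle\rho(x)\cdot\rho(y)\rangle=NC_F\,{\rm tr}\,\gamma_{xy}(1-\gamma)_{yx}.\tag3
$$

For a kernel $K$, the BCS energy per site and colour is therefore

$$
\mathcal E[\mathbf n]=-\frac\nu2\int\mathbf h\cdot\mathbf n+\frac\nu8\sum_xV(x)|\tilde{\mathbf n}(x)|^2,\qquad V=K(0)-K,\tag4
$$

where the tilde denotes Fourier coefficients. Let $e(\sigma,m)$ be its infimum for $V=\sigma|x|$, and $e_\ell(\sigma,m)$ its infimum for $K=\sigma\ell e^{-|x|/\ell}$.

**The mass-gap equation.** Take the latter kernel and $m>0$. Maximise $2\langle\mathbf h,\mathbf n\rangle+\frac12\langle\mathbf n,K\mathbf n\rangle$ over $|\mathbf n_p|\le1$, where $K$ acts by convolution with its lattice transform $\hat K>0$. This operator is compact, so a maximiser exists, and we may take $n_4\ge0$. The first-order condition is

$$
E_p\mathbf n_p=\mathbf h_p+\tfrac12(K\mathbf n)_p,\qquad E_p=\left|\mathbf h_p+\tfrac12(K\mathbf n)_p\right|\ge m.\tag5
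$$

Thus $\mathbf n$ is a smooth unit field with $\sin\varphi_p>0$, and it minimises (4). Equation (5) is the lattice form of the usual mass-gap equation $A_p\cos\varphi_p=B_p\sin\varphi_p$.

With $\mathcal L=E-K/2$ it reads $\mathcal L\mathbf n=\mathbf h$. In particular $\mathcal L\sin\varphi=m$. Writing an arbitrary function as $\xi=u\sin\varphi$, we obtain

$$
\langle\xi,\mathcal L\xi\rangle=\int\frac{m|\xi|^2}{\sin\varphi}+\frac14\iint\hat K(p-q)\sin\varphi_p\sin\varphi_q\,|u_p-u_q|^2\ge m\|\xi\|^2.\tag6
$$

Any other unit field satisfies

$$
\mathcal E[\mathbf n']-\mathcal E[\mathbf n]=\tfrac\nu4\langle\mathbf n'-\mathbf n,\mathcal L(\mathbf n'-\mathbf n)\rangle\ge\tfrac{\nu m}4\|\mathbf n'-\mathbf n\|^2.\tag7
$$

Hence the minimiser is unique, and by parity $\mathbf v_{-p}=-\mathbf v_p$.

Differentiating (5) and using $\mathbf n\cdot\partial_j\mathbf n=0$ gives

$$
m\sum_x|x|^2|\tilde{\mathbf n}(x)|^2\le\sum_j\langle\partial_j\mathbf n,\mathcal L\partial_j\mathbf n\rangle=\sum_j\int n_j\sin p_j\le2 .
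$$

Since $0\le\sigma|x|-V(x)\le\sigma|x|^2/2\ell$, it follows that

$$
e-\frac{\nu\sigma}{8\ell m}\le e_\ell\le e.\tag8
$$

A mass shift $\delta$ adds $-\frac{\nu\delta}2\int n_4'$ to $\mathcal E[\mathbf n']$. Use (7) and the Schwarz inequality, and let $\ell\to\infty$. For $|\delta|<m$ this gives

$$
-\frac{\nu\delta^2}{4m}\le e(m+\delta)-e(m)-\delta\,\Sigma_0(m)\le0,\qquad \Sigma_0=-\frac\nu2\lim_{\ell\to\infty}\int\sin\varphi_p.\tag9
$$

The limit exists because every limit point obeys these inequalities and so equals $\partial e/\partial m$. It is the vacuum condensate per colour.

**The chiral limit.** We need a lattice version of the instability found in Ref. [1]. There is an absolute constant $c>0$ such that

$$
|\Sigma_0(m)|\ge c\,\nu\sigma^{3/2}\qquad(m>0,\ \sigma\le1).\tag{10}
$$

Suppose this fails. By concavity of $e$, $|\Sigma_0|$ is non-decreasing in $m$. So there is a sequence of parameters with $m/\sqrt\sigma\to0$, $\ell\sqrt\sigma\to\infty$ and $\sigma^{-3/2}\int\sin\varphi\to0$. From (5),

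$$
E_p=\mathbf h_p\cdot\mathbf n_p+\tfrac12K(0)-\tfrac14\int_q\hat K(p-q)|\mathbf n_p-\mathbf n_q|^2 .
$$

Then (6) implies, for real $\xi$,

$$
0\le\int|\mathbf h|\xi^2+\frac\sigma2\sum_x|x||\tilde\xi(x)|^2-\frac14\iint_{|p|,|q|\le\pi}W_{1/\ell}(p-q)\,\xi_p^2\,|\mathbf v_p-\mathbf v_q|^2.\tag{11}
$$

At fixed $|p|$ and $|q|$, the kernel $W_{1/\ell}$ is a power series in $s=\hat p\cdot\hat q$ with positive coefficients. The moments $\int_{-1}^1s^kP_l(s)\,ds$ are non-negative, and a non-zero one is multiplied by $(k-l)/(k+l+3)$ when $l\to l+2$. The partial waves of the kernel therefore obey $0\le w_l\le w_1\le w_0$ for odd $l$. As $\mathbf v$ is odd, the angular integral of $W_{1/\ell}|\mathbf v_p-\mathbf v_q|^2$ is at least

$$
(w_0-w_1)\Big(\int|\mathbf v_p|^2d\Omega_p+\int|\mathbf v_q|^2d\Omega_q\Big),
$$

with equality for $\mathbf v=\hat p$.

Choose $\xi_p=\chi(p/\eta\sqrt\sigma)$, with $\chi$ smooth, radial and compactly supported. In the rescaled variable, $|\mathbf v|^2\to1$ locally in $L^1$. Divide (11) by $\sqrt\sigma\|\xi\|^2/\eta$, apply Fatou's lemma along a subsequence, and then let $\eta\to0$. The first term is $O(\eta^2)$, and the second is a Riemann sum of mesh at most $\eta$. For the third we use

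$$
\int_{\mathbb R^3}\frac{d^3q}{(2\pi)^3}\frac{8\pi(1-\hat p\cdot\hat q)}{|p-q|^4}=\frac4{\pi|p|}.
$$

The outcome is $\langle|x|\rangle\ge(4/\pi)\langle|p|^{-1}\rangle$ for every such wave function $\chi$. For $e^{-p^2/2}$ both averages equal $2/\sqrt\pi$, so a smoothly truncated Gaussian violates this inequality. This proves (10).

## 3. The model at finite temperatures

The exact free energy per site and colour is

$$
f(T,m)=-\lim_{\mu\to0}\lim_{L\to\infty}\frac T{NL^3}\ln{\rm Tr}\,e^{-H/T}.
$$

The trace runs over the whole Fock space of a cube of side $L$. The inner limit exists because $K_\mu$ is summable. By (2) it increases as $\mu$ decreases, and BCS trial states bound it by $e$. So the outer limit exists, and $f\le e$.

The function $f$ is concave and even in $m$. We write $\Sigma(T,m)$ for any limiting value of the volume-averaged $\langle\bar\psi\psi\rangle/N$. It lies between the one-sided derivatives of $f$ in $m$.

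We shall use the increasing concave function $g(z)=z[2+\ln(1+1/z)]$. By Weyl's formula, an irreducible representation of $U(j)$ whose highest weight has entries in $[0,k]$ has dimension $d$ obeying the first of the bounds

$$
d\le\binom{j+k}j^{j-1},\qquad \ln\left[2\binom{j+k}j\right]\le k\,g(j/k).\tag{12}
$$

The second follows from $\binom nj\le(en/j)^j$.

**Division into cells.** Fix $0<\varepsilon\le1/4$ and $U\ge\sigma$, and assume for now that $\varepsilon\le m\le1$. Put

$$
\ell=U/\sigma,\qquad b=\ell/\varepsilon,\qquad\sigma'=(1-2\varepsilon)\sigma,\qquad K=\sigma'\ell e^{-|x|/\ell}.
$$

For $\mu\le1/b$, the transform of $(U+K)e^{-|x|/b}$ is at most

$$
8\pi[\varepsilon\sigma+(1+\varepsilon)\sigma']/(k^2+\mu^2)^2\le W_\mu(k).
$$

Hence $H$ decreases if we replace $K_\mu$ by this kernel, and $1/2C_F$ by $1/N$.

Now cut space by an isotropic Poisson process of planes, normalised so that a segment of length $r$ meets $r/b$ planes on average. Two sites share a cell with probability exactly $e^{-|x-y|/b}$. The new interaction is thus the average of the interaction $U+K$ acting inside cells only.

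There are three hopping terms per site. Each has norm $N\nu/2$ and is cut with probability at most $1/b\le\varepsilon$. Therefore

$$
H\ge\mathbb E\sum_{\mathcal C}H_{\mathcal C}-\tfrac32\varepsilon\nu NL^3,\qquad
H_{\mathcal C}=(\psi^\dagger h\psi)_{\mathcal C}+\frac1N\sum_{x,y\in\mathcal C}[U+K(x-y)]\,\rho(x)\cdot\rho(y).\tag{13}
$$

**An operator bound in one cell.** Let $A,B,C$ label the $M=\nu|\mathcal C|$ modes of one colour. The singlets $X_{AB}=\sum_i\psi^\dagger_{Ai}\psi_{Bi}$ generate $U(M)$. The colour Fierz identity gives

$$
2\rho_A\cdot\rho_B=N\delta_{AB}X_{AA}-X_{AB}X_{BA}+X_{AA}(1-X_{BB}/N).
$$

The last term is non-negative and multiplies $U+K>0$, so we may drop it. Introduce the operator-valued matrices $G_{BA}=X_{AB}/N$ and $\Gamma=1-2G$, and let tr be the trace over modes. Then

$$
H_{\mathcal C}\ge N\Big[-\tfrac12{\rm tr}\,h\Gamma+\tfrac18MK(0)-\tfrac18\sum K_{AB}\Gamma_{AB}\Gamma_{BA}\Big]+\frac U{2N}\Big[N\sum X_{AA}-\sum X_{AB}X_{BA}\Big].\tag{14}
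$$

Let $\mathbf n$ and $E$ solve (5) for the present $K$. For a mode $C$ at site $y$, consider the one-particle operator $\mathcal L^y=E-K(x-y)/2$. It is a translate of $\mathcal L$, so it is positive. By (5) it maps column $C$ of $\hat n$ to column $C$ of $h$.

Set $F_A=\Gamma_{AC}-\hat n_{AC}$, with $\Gamma$ extended by zero outside the cell. Summing the operator inequality $\sum_{AB}\mathcal L^y_{AB}F_BF_A^\dagger\ge0$ over the modes $C$ of the cell gives

$$
{\rm tr}\,E\Gamma^2-\tfrac12\sum K_{AB}\Gamma_{AB}\Gamma_{BA}-2\,{\rm tr}\,h\Gamma+M\int\mathbf h\cdot\mathbf n\ge0 .
$$

We have $\Gamma^2=1-4(G-G^2)$ and $\int E=\langle\mathbf h,\mathbf n\rangle+\frac12\langle\mathbf n,K\mathbf n\rangle$. So the first bracket in (14) is at least

$$
|\mathcal C|\,e_\ell(\sigma',m)+{\rm tr}\,E(G-G^2).\tag{15}
$$

No boundary term appears, whatever the shape of the cell.

The Fock space of the cell splits into $U(M)$ representations with highest weights $N\ge\lambda_1\ge\dots\ge\lambda_M\ge0$. In each of them the Casimir operator is

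$$
\sum X_{AB}X_{BA}=\sum_j\lambda_j(\lambda_j+M+1-2j).
$$

On the product of $\mathbb C^M$ with this representation, $2NG$ is the total Casimir operator minus those of the two factors. The product decomposes by adding one box to $\lambda$, so the eigenvalues of $NG$ have the form $\lambda_j+1-j$ (cf. [17]). They lie in $[-M,N]$, whence $(G+M/N)(1-G)\ge0$. Using $E\ge0$, ${\rm tr}\,EG\ge0$ and $E_p\le2+U/2$, we find

$$
N\,{\rm tr}\,E(G-G^2)\ge-M\,{\rm tr}\,E\ge-(2+U/2)M^2 .
$$

The second bracket in (14) is at least $\sum_j\lambda_j(N-\lambda_j)-NM^2/4$. Collecting terms,

$$
H_{\mathcal C}\ge N|\mathcal C|\,e_\ell(\sigma',m)-(2+U)M^2+\frac U4\sum_j\min(\lambda_j,N-\lambda_j).\tag{16}
$$

The last term expresses confinement. It penalises every mode that is neither empty nor filled with all $N$ colours.

**Counting states.** The multiplicity of $\lambda$ is at most the number of Fock states of weight $\lambda$, which is $\prod_j\binom N{\lambda_j}$. Also,

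$$
\sum_{k=0}^N\binom Nke^{-u\min(k,N-k)}\le2(1+e^{-u})^N .
$$

Taking $u=U/4T$ and using (12) and (16), we obtain

$$
-\frac TN\ln{\rm Tr}\,e^{-H_{\mathcal C}/T}\ge|\mathcal C|\,e_\ell(\sigma',m)-M\Big[(2+U)\frac MN+Tg\Big(\frac MN\Big)+Te^{-U/4T}\Big].
$$

The functional $\ln{\rm Tr}\,e^{-H/T}$ is decreasing and convex in $H$. By (13) we may therefore sum this bound over cells and average over the planes. The cell containing a given site has

$$
\mathbb EM\le\nu\sum_xe^{-|x|/b}\le\nu(1+2\sqrt3\,b)^3\le90\nu b^3,
$$

and Jensen's inequality lets us insert this value in the square bracket.

It remains to replace $e_\ell(\sigma',m)$ by $e(\sigma,m)$. By (8), removing $\ell$ costs at most $\nu\sigma^2/\varepsilon U$. The trial field $\mathbf n=(0,0,0,1)$ shows that $e(\sigma,m)-e(0,m)\le\nu$. By concavity in $\sigma$, passing from $\sigma'$ to $\sigma$ then costs at most $2\nu\varepsilon$. Finally, $e$ and $f$ both have slope at most $\nu/2$ in modulus as functions of $m$, so including $m<\varepsilon$ costs $\nu\varepsilon$. Thus, for $0\le m\le1$,

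$$
\boxed{\;0\le e-f\le\Delta\equiv\nu\Big[5\varepsilon+\frac{\sigma^2}{\varepsilon U}+Te^{-U/4T}+(2+U)z+Tg(z)\Big],\quad z=\frac{90\nu U^3}{\varepsilon^3N\sigma^3}\;}\tag{17}
$$

**Comparison with free quarks.** The interaction is non-negative, so

$$
f\ge f_0=-\nu T\int\ln\big(2\cosh(|\mathbf h|/2T)\big).
$$

For an upper bound, divide the lattice into cubes of integer side $R$, and now let $M=\nu R^3$. The free Gibbs state of one cube commutes with colour $U(N)$, so

$$
\omega_0=\bigoplus_Yp_Y\,\omega_Y\otimes\mathbb 1/d_Y .
$$

Here $Y$ runs over the $\binom{N+M}N$ Young diagrams in an $N\times M$ rectangle, $d_Y$ is the dimension, and $\omega_Y$ is a state on the multiplicity space.

Particle–hole conjugation sends $h$ to $-h^{\rm T}$. It sends $Y$ to its complement $\bar Y$, which is the conjugate $SU(N)$ representation. Since $\alpha_1\alpha_2\alpha_3\beta$ anticommutes with $h$, the matrices $h$ and $-h^{\rm T}$ are unitarily equivalent. Hence $p_Y=p_{\bar Y}$.

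Group the cubes into adjacent pairs, and give each pair the state

$$
\omega=\bigoplus_Yp_Y\,\omega_Y\otimes\omega_{\bar Y}\otimes|\Omega_Y\rangle\langle\Omega_Y|,
$$

where $\Omega_Y$ is the singlet in $Y\otimes\bar Y$. The pair is colourless, yet each cube alone is in the state $\omega_0$. By (12), the entropy lost is

$$
2S(\omega_0)-S(\omega)=\sum_Yp_Y\ln(d_Y^2/p_Y)\le2NM\,g(N/M).
$$

Hopping between cubes and the interaction between different pairs have zero expectation.

Within a pair, the matrix $D_{xy}=\langle\rho(x)\cdot\rho(y)\rangle$ is non-negative and has vanishing row sums. By (3), its block in one cube has norm at most $\nu NC_F$, so $\|D\|\le2\nu NC_F$. Fix a site $x_0$ in the pair. Because the row sums vanish, we may replace $K_\mu(x-y)$ by

$$
K_\mu(x-y)-K_\mu(x-x_0)-K_\mu(y-x_0)+K_\mu(0).
$$

This matrix is non-negative, and its diagonal entries are at most $2\sigma|x-x_0|\le2\sqrt6\,\sigma R$. Bounding the interaction by its trace times $\|D\|/2C_F$ gives less than $5\nu\sigma R$ per site and colour.

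Cutting the hopping between cubes changes $f_0$ by at most $3\nu/2R$. The Gibbs variational principle now gives, for every $m$,

$$
\boxed{\;0\le f-f_0\le\Delta'\equiv\nu\Big[\frac3{2R}+5\sigma R+T\,g\Big(\frac N{\nu R^3}\Big)\Big]\;}\tag{18}
$$

Inequalities (17) and (18) are our main result. They hold for all $N\ge2$, $T>0$ and $\sigma>0$, with the parameters $0<\varepsilon\le1/4$, $U\ge\sigma$ and $R\ge1$ free. The three statements of the Introduction follow by choosing these parameters.

**The condensate is frozen.** Concavity of $f$ together with (9) and (17) gives $|\Sigma-\Sigma_0|\le\Delta/\delta+\nu\delta/4m$. For $\Delta<m\le1/2$, the choice $\delta=\sqrt{m\Delta}$ yields

$$
|\Sigma(T,m)-\Sigma_0(m)|\le(1+\nu/4)\sqrt{\Delta/m}.\tag{19}
$$

At fixed $\sigma$, take

$$
\varepsilon=N^{-1/12}+TN^{-1/4}\ln N,\qquad U=\sigma+\sigma^2/\varepsilon^2+4T\ln N .
$$

The first three terms of (17) are $O(\varepsilon)$. Since $z\ge1/N$, the last two are $O(U^4/\varepsilon^3N)=O(\varepsilon)$. So, whenever $\varepsilon\le1/4$,

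$$
0\le e-f\le{\rm const}\cdot\big(N^{-1/12}+TN^{-1/4}\ln N\big),\tag{20}
$$

with a constant depending only on $\sigma$ and $\nu$. For any $T=o(N^{1/4}/\ln N)$, and in particular any fixed $T$, we conclude that

$$
\lim_{N\to\infty}\Sigma(T,m)=\Sigma_0(m),\qquad\lim_{m\to0^+}\lim_{N\to\infty}|\Sigma(T,m)|\ge c\,\nu\sigma^{3/2}.\tag{21}
$$

The last bound is (10). It has the same form in physical units, for every $a\le1/\sqrt\sigma$.

**The condensate does melt eventually.** We have $|\partial f_0/\partial m|\le\nu m/4T$. For $m>0$, concavity and (18), with the mass step $\sqrt{T\Delta'}$, give

$$
|\Sigma(T,m)|\le\nu m/4T+(1+\nu/4)\sqrt{\Delta'/T}.
$$

With $R=\lceil(NT)^{1/4}\rceil$, the right side vanishes as $T^3/N\to\infty$ at fixed $\sigma$ and $m$.

**The scale of the quark gas.** To keep the temperature below the cutoff, fix $aT$ at any positive value, however small. Fix also $am\le1$, and let $\sigma a^2\le1$. The combination $N\sigma^3$ in (17) reads, in physical units,

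$$
\zeta=N(\sigma a^2)^3=(aT)^6\,(T_*/T)^6,\qquad T_*=N^{1/6}\sqrt\sigma .
$$

Let $P=N[f(0,m)-f(T,m)]$ be the thermal pressure, and $P_0$ its value for free quarks. In lattice units $P_0/N$ is a fixed positive number.

By (17), $0\le P\le N\Delta$. Choose first $\varepsilon$ small and then $U$ large, so that the first three terms of $\Delta$ are as small as we wish. The other two vanish as $\zeta\to\infty$.

For $\zeta\to0$, take $R=\lceil(N/\sigma)^{1/4}\rceil$. Then $\sigma\le\zeta^{1/3}$, $1/R\le\zeta^{1/12}$, $\sigma R\le\zeta^{1/4}+\sigma$ and $N/R^3\le\zeta^{1/4}$. Hence $\Delta'\to0$, both at the given temperature and at $T=0$. Uniformly in $N$, therefore,

$$
\frac P{P_0}\to0\quad\text{as }\frac T{T_*}\to0,\qquad\qquad\frac P{P_0}\to1\quad\text{as }\frac T{T_*}\to\infty.\tag{22}
$$

For fixed $0<am\le1/2$, the condensate changes at the same scale. In the first limit it approaches its vacuum value, by (19). In the second, concavity gives $\Sigma\to\partial f_0/\partial m$, which contains the full Pauli-blocking factor $\tanh(|\mathbf h|/2T)$.

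## 4. Discussion

For the Hamiltonian (1), the exact large-$N$ thermal mass-gap equation is the zero-temperature one. This justifies taking the observation of Ref. [4] at face value. It was not automatic, since at finite $N$ and infinite volume thermal quarks can screen the potential [7]. Equation (17) includes such effects, along with inhomogeneous states and all meson fluctuations.

The conclusion of Ref. [9] that no finite temperature restores the symmetry is thereby proved at $N=\infty$ for the linear kernel. The term linear in $T$ found there is absent at leading order in $N$, as its authors expected of a treatment beyond the BCS level. Equation (21) removes every other thermal term of that order as well.

An $N$-independent restoration temperature, such as that of Ref. [10], is not a large-$N$ property of the Gibbs state of (1), however fine the lattice. Nor is a thermal pressure of order $N$ at fixed $T$ [11]. These statements concern the model, which has no dynamical gluons, and do not exclude such behaviour in QCD. If the kernel is given a temperature-dependent tension $\sigma(T)$, our bounds apply at each $T$ separately. At $N=\infty$, restoration then requires $\sigma(T)$ to vanish.

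The exponent $1/6$ has a simple heuristic explanation, which the proof does not use. A thermal meson has size $T/\sigma$, and its two constituents have momenta of order $T$. The pressure of the meson gas is then of order $T\cdot T^6(T/\sigma)^3=T^{10}/\sigma^3$. This reaches the quark-gas value $NT^4$ at $T\sim T_*$.

Several questions remain open. We take the chiral limit after $N\to\infty$, so long-range order at finite $N$ is not established, and our constants are too crude to be useful at $N=3$. We have not constructed the continuum limit at fixed $N$, nor treated the harmonic kernel used as the example in Ref. [9]. The scale $T_*$ is sharp for the pressure and for the condensate at fixed $am$. For the spontaneous condensate we have only located the melting between $N^{1/4}/\ln N$ and $N^{1/3}$ on a fixed lattice. We expect it to occur at $T_*$ when the cutoff is kept above the temperature, but have not proved this.

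## References

1. A. Amer, A. Le Yaouanc, L. Oliver, O. Pène, J.-C. Raynal, Phys. Rev. Lett. **50**, 87 (1983); A. Le Yaouanc et al., Phys. Rev. D **29**, 1233 (1984).
2. S. L. Adler, A. C. Davis, Nucl. Phys. B **244**, 469 (1984).
3. P. Bicudo, J. E. F. T. Ribeiro, Phys. Rev. D **42**, 1611 (1990).
4. A. C. Davis, A. M. Matheson, Nucl. Phys. B **246**, 203 (1984).
5. A. Le Yaouanc et al., Phys. Rev. D **39**, 924 (1989); see also P. Guo, A. P. Szczepaniak, arXiv:0902.1316.
6. R. Alkofer, P. A. Amundsen, K. Langfeld, Z. Phys. C **42**, 199 (1989).
7. P. M. Lo, E. S. Swanson, arXiv:0908.4099.
8. M. Quandt, E. Ebadati, H. Reinhardt, P. Vastag, Phys. Rev. D **98**, 034012 (2018).
9. A. V. Nefediev, J. E. F. T. Ribeiro, *Real-time approach to quark confined systems at finite temperatures*, arXiv preprint (2009).
10. L. Ya. Glozman, A. V. Nefediev, R. F. Wagenbrunn, Phys. Lett. B **854**, 138707 (2024); Eur. Phys. J. C **85**, 462 (2025).
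11. L. Ya. Glozman, arXiv:2508.05277; arXiv:2604.23689.
12. F. Neri, A. Gocksch, Phys. Rev. D **28**, 3147 (1983); T. D. Cohen, L. Ya. Glozman, Eur. Phys. J. A **60**, 171 (2024).
13. L. D. McLerran, A. Sen, Phys. Rev. D **32**, 2794 (1985).
14. J. G. Conlon, E. H. Lieb, H.-T. Yau, Commun. Math. Phys. **116**, 417 (1988); G. M. Graf, D. Schenker, ibid. **174**, 215 (1995).
15. C. Hainzl, M. Lewin, J. P. Solovej, Commun. Pure Appl. Math. **60**, 546 (2007); A. Deuchert, A. Geisinger, C. Hainzl, M. Loss, Ann. Henri Poincaré **19**, 1507 (2018).
16. Y. Takahashi, H. Umezawa, Collect. Phenom. **2**, 55 (1975).
17. A. M. Perelomov, V. S. Popov, Sov. J. Nucl. Phys. **3**, 676 (1966).
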